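\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16.2cm,textheight=22cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[An elementary Sidon basis of order $3-\eta$]{An elementary construction of an asymptotic Sidon basis of order $3-\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B13, 05D40}
\keywords{Sidon sets, asymptotic bases, probabilistic method}

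\begin{document}

\begin{abstract}
Building on work of Pilatte, Niu showed that for each $0<\eta<0.0527$ some Sidon set represents every large integer $m$ as a sum of three elements, one of which is at most $m^{1-\eta}$. That proof depends on a deep theorem of Sawin over function fields. We give a short, elementary and self-contained proof, valid for all $0<\eta<(5-3\sqrt2)/4=0.1893\ldots$. The set is obtained by adding a sparse random set to a dense Sidon set and deleting a few elements of the latter. Only first moment estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sidon sets}
A set $\cS\subset\N$ is a \emph{Sidon set} if $s_1+s_2=s_3+s_4$ with $s_i\in\cS$ forces $\{s_1,s_2\}=\{s_3,s_4\}$. Equivalently, no nonzero integer is a difference of two elements of $\cS$ in more than one way. Write $\cS(x)=|\cS\cap[1,x]|$. Counting differences gives $\cS(x)\ll x^{1/2}$, and Erd\H{o}s conjectured that every exponent below $1/2$ can be attained by an infinite Sidon set. The classical theory is presented in \cite{HR83}.

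A greedy choice attains the exponent $1/3$, and Ajtai, Koml\'os and Szemer\'edi \cite{AKS81} gained a factor $(\log x)^{1/3}$. Ruzsa \cite{Ru98} reached $\cS(x)=x^{\sqrt2-1+o(1)}$ using logarithms of primes. Cilleruelo \cite{Ci14} obtained the same exponent explicitly with discrete logarithms.

\subsection{Asymptotic Sidon bases}
An \emph{asymptotic basis of order $k$} is a subset of $\N$ whose $k$-fold sumset contains all large integers. A Sidon set cannot have this property for $k=2$, and Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS94} asked about $k=3$. Sidon bases of orders $7$, $5$ and $4$ were found by Deshouillers and Plagne \cite{DP09}, Kiss \cite{Ki10}, and Kiss, Rozgonyi and S\'andor \cite{KRS14}, respectively. Cilleruelo \cite{Ci15} showed that one of four summands of $m$ can be kept below $m^\varepsilon$. The order $3$ was achieved by Pilatte \cite{Pi24}. Ping Xi then proposed the following refinement, recorded in \cite{Ni26}.

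\begin{problem}[Xi]
Say that $\cS\subset\N$ is an asymptotic basis of order $3-\eta$ if each large integer $m$ has a representation
\[
m=s_1+s_2+s_3,\qquad s_1,s_2,s_3\in\cS,\qquad \min\{s_1,s_2,s_3\}\le m^{1-\eta}.
\]
For which $\eta>0$ can such an $\cS$ be a Sidon set?
\end{problem}

Niu \cite[Theorem 1.1]{Ni26} proved that every $0<\eta<0.0527$ is admissible, and we know of no other proof of this result. Both Pilatte and Niu insert random digits into the $\mathbb F_q[t]$ version of Cilleruelo's construction. To represent $m$, they need three irreducible polynomials whose product lies in a prescribed class to a very large modulus. These are supplied by a theorem of Sawin \cite{Saw24}, which goes beyond the Riemann hypothesis for function fields.

We prove Niu's theorem, in a wider range, without any equidistribution result.

\begin{theorem}\label{thm:main}
Let $0<\eta<(5-3\sqrt2)/4=0.1893\ldots$. Then some infinite Sidon set $\cS\subset\N$ is an asymptotic basis of order $3-\eta$.
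\end{theorem}

The idea is to take only two of the three summands from a dense Sidon set $\cB$. The Sidon property alone makes $\cB+\cB$ large. The third summand can therefore come from a random set $\cC$ so sparse that it is itself a Sidon set, apart from finitely many elements. Congruence conditions to a fixed modulus exclude every mixed Sidon equation except $b-b'=c-c'$. We destroy the solutions of this equation by deleting elements of the larger set $\cB$, which loses only a negligible proportion. A double count then shows that every large $m$ keeps a representation.

Several ingredients have a history. Random additive complements go back to Erd\H{o}s \cite{Er54}, and the random model is that of Erd\H{o}s and R\'enyi \cite{ER60}. Cilleruelo \cite{Ci15} combined this model with deletion and with a restriction to the residue classes of a modular Sidon basis. Lemma \ref{lem:classes} is an elementary substitute for that modular basis, and is also related to Pilatte's auxiliary set \cite[Lemma 3.1]{Pi24}. The final double count is of the switching type familiar from random graph theory.

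\subsection{Structure of this paper}
Section \ref{sec:prelim} supplies the dense Sidon set and the congruence conditions, both with full proofs. The set $\cS$ is defined in Section \ref{sec:construction}. Its Sidon property is checked in Section \ref{sec:sidon} and its basis property in Section \ref{sec:basis}. Section \ref{sec:remarks} records what else the argument gives, including a partial answer to a question of S\'andor.

\section{Notation and Preliminaries}\label{sec:prelim}

For sets of integers, $X\pm Y=\{x\pm y:x\in X,\ y\in Y\}$. The least nonnegative residue of $n$ modulo $M$ is denoted by $[n\bmod M]$. Estimates are meant for large values of the variable. Implied constants may depend on the fixed parameters and, in almost sure statements, on the outcome. The only facts about the distribution of primes that we use are Bertrand's postulate and Chebyshev's bound $\pi(x)-\pi(x/2)\gg x/\log x$.

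The first lemma is Ruzsa's theorem \cite{Ru98}. For completeness we include a condensed version of Cilleruelo's proof \cite[Section 2]{Ci14}. Only the statement is used later.

\begin{lemma}[Ruzsa]\label{lem:ruzsa}
For each $0<\beta<\sqrt2-1$ there is a Sidon set $\cA\subset\N$ with $\cA(x)\gg x^\beta$.
\end{lemma}

\begin{proof}
Fix $\beta<\alpha<\sqrt2-1$. Let $q_i$ be the $i$th prime, let $g_i$ be a primitive root modulo $q_i$, and put $Q_k=q_1\cdots q_k$, with $Q_0=1$. Since $q_k\le2^k$ and $Q_k\ge k!$, we have $4^kq_{k+1}=Q_k^{o(1)}$. Let $\cP_k$ be the set of primes in $(Q_k^\alpha/2,Q_k^\alpha]$. We use only large $k$, so these sets are disjoint, the members of $\cP_k$ exceed $q_k$, and $|\cP_k|=Q_k^{\alpha-o(1)}$. For $p\in\cP_k$ define
\[
n_p=\sum_{i=1}^k e_i(p)\,4^{i-1}Q_{i-1},\qquad\text{where}\quad q_i<e_i(p)<2q_i,\quad g_i^{e_i(p)}\equiv p\pmod{q_i}.
\]
Thus $n_p<4^kQ_k$, and the $e_i(p)$ are the digits of $n_p$ in the mixed base $(4q_1,4q_2,\ldots)$. They determine $k$ and $p$ modulo $Q_k$, so $p\mapsto n_p$ is injective.

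Suppose that $n_p+n_r=n_{p'}+n_{r'}$ with $\{p,r\}\ne\{p',r'\}$. The two pairs are then disjoint. No carries occur, so the $i$th digit of the sum is nonzero exactly when at least one summand has an $i$th digit, and exceeds $2q_i$ exactly when both do. We may therefore label the primes so that $p,p'\in\cP_k$ and $r,r'\in\cP_\ell$ with $\ell\le k$. Call $p$ \emph{bad} if it occurs in this way. Comparing digits gives
\[
pr\equiv p'r'\pmod{Q_\ell},\qquad p\equiv p'\pmod{Q_k/Q_\ell}.
\]
Hence the two terms on the right of
\[
p(r-r')=(pr-p'r')+(p'-p)r'
\]
are nonzero multiples of $Q_\ell$ and $Q_k/Q_\ell$, respectively. Both have absolute value at most $H=(Q_kQ_\ell)^\alpha$. It follows that $Q_\ell\le H$, whence $H\le Q_k^{\alpha/(1-\alpha)}$. It also follows that, for given $k$ and $\ell$, the integer $p(r-r')$ takes at most $4H^2/Q_k$ values. Each value determines $p$ as its largest prime factor, because $0<|r-r'|<p$. So the number of bad primes in $\cP_k$ is at most
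\[
4kQ_k^{2\alpha/(1-\alpha)-1}=o(|\cP_k|),
\]
since $\alpha<\sqrt2-1$ gives $2\alpha/(1-\alpha)-1<\alpha$.

The $n_p$ with $p$ not bad form a Sidon set $\cA$. For $4^kQ_k\le x<4^{k+1}Q_{k+1}$ with $k$ large, we get $\cA(x)\ge|\cP_k|/2=x^{\alpha-o(1)}$.
\end{proof}

The second lemma provides the congruence conditions.

\begin{lemma}\label{lem:classes}
There are $M\in\N$ and sets $U_1,U_2,U_3\subset\Z$, each a union of residue classes modulo $M$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the six sets $U_i+U_j$ $(1\le i\le j\le3)$ are pairwise disjoint, and hence so are $U_1,U_2,U_3$;
\item $U_1+U_2+U_3=\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $F=\{1,6,\ldots,6^{11}\}$ into three sets $F_1,F_2,F_3$ of size four. Take distinct primes $M_1,M_2,M_3>6^{12}$ and put $M=M_1M_2M_3$. By uniqueness of base $6$ expansions, a sum of at most five elements of $F$, taken modulo any $M_h$, determines its summands up to order. Let $U_h$ consist of the integers that lie outside $F+F-F$ modulo $M_h$ and lie in $F_h$ modulo each of the other two primes.

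(i) Suppose that $u+v=u'+v'$, with terms in $U_i,U_j,U_k,U_\ell$, respectively. Some $h\in\{1,2,3\}$ occurs at most once among $i,j,k,\ell$. If it occurred once, then modulo $M_h$ three terms would lie in $F$ and the fourth outside $F+F-F$, which is impossible. So $h$ does not occur. Modulo $M_h$ the terms then lie in $F_i,F_j,F_k,F_\ell$, and therefore $\{i,j\}=\{k,\ell\}$.

(ii) Let $m\in\Z$. By the Chinese Remainder Theorem we may work modulo one $M_h$ at a time. With $\{h,i,j\}=\{1,2,3\}$, we need $f\in F_i$ and $g\in F_j$ such that $m-f-g$ lies outside $F+F-F$ modulo $M_h$. Try any pair $f,g$. If it fails, then $m\equiv f+g+f_1+f_2-f_3$ with $f_1,f_2,f_3\in F$. Now try
\[
f'\in F_i\setminus\{f,f_1,f_2\},\qquad g'\in F_j\setminus\{g,f_1,f_2\}.
\]
If this pair also fails, then $m\equiv f'+g'+f_4+f_5-f_6$ with $f_4,f_5,f_6\in F$, and so
\[
f+g+f_1+f_2+f_6\equiv f'+g'+f_3+f_4+f_5\pmod{M_h}.
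\]
Both $f'$ and $g'$ must appear on the left, which forces $f'=f_6=g'$. This contradicts $F_i\cap F_j=\emptyset$.
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{Parameters}
Let $\eta$ be as in Theorem \ref{thm:main}, and put $\theta_1=1-\eta$ and $\theta_2=1$. All that we shall use about these numbers is
\begin{equation}\label{eq:theta}
0<\theta_1,\theta_2\le1,\qquad(\sqrt2-1)(\theta_1+\theta_2)>\frac34.
\end{equation}
By \eqref{eq:theta} we can fix $0<\beta<\sqrt2-1$, $0<\gamma<1/4$ and $K\in\N$ with
\begin{equation}\label{eq:parameters}
\beta(\theta_1+\theta_2)>1-\gamma+\frac2K.
\end{equation}
For example, $\beta=0.4$, $\gamma=0.24$ and $K=200$ serve for all $\eta\le0.0527$. Since $\beta\le1/2$, we also have
\begin{equation}\label{eq:quarter}
\beta\theta_i>\frac14\qquad(i=1,2).
\end{equation}

\subsection{A dense part and a sparse part}
Let $\cA=\{a_1<a_2<\cdots\}$ be given by Lemma \ref{lem:ruzsa}, and $M,U_1,U_2,U_3$ by Lemma \ref{lem:classes}. We first spread $\cA$ evenly over the residue classes by setting
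\[
b_n=2Ma_n+[n\bmod M],\qquad\cB=\{b_1<b_2<\cdots\}.
\]
This is again a Sidon set, because $a_i+a_j=\lfloor(b_i+b_j)/(2M)\rfloor$. Moreover,
\begin{equation}\label{eq:B}
\cB(x)\gg x^\beta,\qquad b_n\equiv n\pmod M.
\end{equation}

For $i=1,2$ put $\cB_i=\cB\cap U_i$. We say that a set $X\subset\N$ \emph{deletes} an element $b\in\cB_i$ if
\[
b-b'\in X-X\quad\text{for some } b'\in\cB_i\text{ with }b'<b.
\]
Let $\cB_i^X$ be the set of elements of $\cB_i$ that $X$ does not delete. Enlarging $X$ can only shrink $\cB_i^X$.

Let $\cC$ be the random subset of $U_3\cap\N$ that contains each $n\in U_3\cap\N$ independently with probability $n^{\gamma-1}$. By Lemma \ref{lem:random} below, there is almost surely a least $N\in\N$ for which $\cC\cap[N,\infty)$ is a Sidon set. Our set is
\begin{equation}\label{eq:S}
\cS=\cB_1^{\cC}\cup\cB_2^{\cC}\cup\big(\cC\cap[N,\infty)\big).
\end{equation}

\section{The Sidon property}\label{sec:sidon}

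All our almost sure statements come from one fact: a nonnegative random variable with finite expectation is almost surely finite. Parts (i) and (ii) of the next lemma are standard.

\begin{lemma}\label{lem:random}
With probability one,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cC\cap[N,\infty)$ is a Sidon set for some $N$;
\item $\cC(x)\ll x^{1/4}$;
\item the number $D_n$ of elements of $\{b_1,\ldots,b_n\}$ deleted by $\cC$ is $o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\ge1$, the expected number of pairs $\{n,n+d\}\subset\cC$ is at most
\[
w(d):=\sum_{n\ge1}n^{\gamma-1}(n+d)^{\gamma-1}\le d^{\gamma-1}\sum_{n\le d}n^{\gamma-1}+\sum_{n>d}n^{2\gamma-2}\ll d^{2\gamma-1}.
\]

(i) A violation of the Sidon property consists of four distinct elements $n,n+d,n',n'+d$ or of three elements $n,n+d,n+2d$. The expected number of violations in $\cC$ is at most
\[
\sum_{d\ge1}\big(w(d)^2+d^{\gamma-1}w(d)\big)\ll\sum_{d\ge1}d^{4\gamma-2}<\infty.
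\]
So almost surely there are only finitely many.

(ii) We have $\cC(x)\le x^{1/4}\sum_{c\in\cC}c^{-1/4}$, and this series has finite expectation since $\gamma<1/4$.

(iii) The differences $b_j-b_i$ with $i<j\le n$ are distinct positive integers, and there are fewer than $n^2$ of them. As $d^{2\gamma-1}$ is decreasing,
\[
\EE D_n\le\sum_{i<j\le n}w(b_j-b_i)\ll\sum_{d\le n^2}d^{2\gamma-1}\ll n^{4\gamma}.
\]
Thus $\sum_k2^{-k}D_{2^k}$ has finite expectation, and almost surely $D_{2^k}=o(2^k)$. The claim follows because $D_n$ is nondecreasing.
\end{proof}

\begin{lemma}\label{lem:sidon}
The set $\cS$ in \eqref{eq:S} has the Sidon property.
\end{lemma}

\begin{proof}
Let $s_1+s_2=s_3+s_4$ with all terms in $\cS$. By Lemma \ref{lem:classes}(i) we may reorder each side so that $s_1,s_3\in U_i$ and $s_2,s_4\in U_j$ with $i\le j$. If $j\le2$, all four terms lie in the Sidon set $\cB$. If $i=3$, they all lie in the Sidon set $\cC\cap[N,\infty)$. In the remaining case, $s_1,s_3\in\cB_i^\cC$ and $|s_1-s_3|=|s_2-s_4|\in\cC-\cC$. Then $s_1=s_3$, since otherwise $\cC$ would delete the larger of the two, and hence $s_2=s_4$.
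\end{proof}

\section{\texorpdfstring{$\cS$ is almost surely an asymptotic basis of order $3-\eta$}{S is almost surely an asymptotic basis of order 3-eta}}\label{sec:basis}

For $m\in\N$ and $X\subset\N$, let $R_m(X)$ be the set of those $c\in X$ for which
\begin{equation}\label{eq:rep}
m=x+y+c\quad\text{for some}\quad x\in\cB_1^X,\ y\in\cB_2^X\quad\text{with}\quad x\le\frac{m^{\theta_1}}3,\ y\le\frac{m^{\theta_2}}3.
\end{equation}
We must show that $R_m(\cC)\ne\emptyset$ for large $m$. To do so we estimate
\[
Z_m=\#\big\{T\subset U_3\cap[1,m]:\ |T|=K,\ R_m(\cC\cup T)=T\big\}
\]
in two ways. The first bound holds for all $m$. The second holds when $R_m(\cC)$ is empty, and is incompatible with the first.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:upper}
With probability one, $Z_m\ll m^{(1-\gamma)K+2}$.
\end{lemma}

\begin{proof}
Let $T\subset U_3\cap[1,m]$ have $K$ elements. The event $R_m(\cC\cup T)=T$ depends only on $\cC\setminus T$. It is therefore independent of the event $T\subset\cC$, whose probability is at least $m^{(\gamma-1)K}$. When both events occur, $R_m(\cC)=T$. Summing over $T$ gives
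\[
m^{(\gamma-1)K}\,\EE Z_m\le\sum_T\PP\big(R_m(\cC)=T\big)\le1.
\]
Hence $\sum_m m^{(\gamma-1)K-2}Z_m$ has finite expectation, so its terms are almost surely bounded.
\end{proof}

\begin{lemma}\label{lem:lower}
Fix an outcome $\cC$ satisfying \textup{(ii)} and \textup{(iii)} of Lemma \ref{lem:random}. For all large $m$ with $R_m(\cC)=\emptyset$, we have $Z_m\gg m^{\beta(\theta_1+\theta_2)K}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:classes}(ii), write $m=u_1+u_2+u_3$ with $u_i\in U_i$. For $i=1,2$ let
\[
V_i=\big\{b\in\cB_i^\cC:\ b\le m^{\theta_i}/3,\ b\equiv u_i\pmod M\big\}.
\]
Taking $n=\cB(m^{\theta_i}/3)$ and using \eqref{eq:B} and Lemma \ref{lem:random}(iii), we find
\begin{equation}\label{eq:V}
|V_i|\ge\frac nM-1-D_n\gg m^{\beta\theta_i}.
\end{equation}
Since $\cB_1$ and $\cB_2$ are disjoint subsets of one Sidon set,
\begin{equation}\label{eq:injective}
(x,y)\mapsto x+y\quad\text{and}\quad(x,y)\mapsto x-y\quad\text{are injective on }\cB_1\times\cB_2.
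\end{equation}

Choose $x_1,\ldots,x_K\in V_1$ and $y_1,\ldots,y_K\in V_2$ uniformly and independently, and put
\[
t_j=m-x_j-y_j,\qquad T=\{t_1,\ldots,t_K\}\subset U_3\cap[1,m].
\]
Call the choice \emph{good} if the $t_j$ are distinct and $\cC\cup T$ deletes none of the $x_i$ and $y_i$. For a good choice, $T\subset R_m(\cC\cup T)$. No element of $\cC$ lies in $R_m(\cC\cup T)$, because $\cB_i^{\cC\cup T}\subset\cB_i^\cC$ and $R_m(\cC)=\emptyset$. Thus $R_m(\cC\cup T)=T$, and $T$ is counted by $Z_m$. By \eqref{eq:injective}, each $T$ comes from at most $K!$ good choices, so
\[
Z_m\ge\frac{(|V_1||V_2|)^K}{K!}\,\PP(\text{the choice is good}).
\]
In view of \eqref{eq:V}, it suffices to show that this probability is $1-o(1)$.

By \eqref{eq:injective}, the probability that two of the $t_j$ coincide is at most $K^2/(|V_1||V_2|)=o(1)$. Suppose next that $\cC\cup T$ deletes $x_i$. As $\cC$ alone does not, the difference responsible involves some $t_j$. That is,
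\[
t_j-z=\sigma(x_i-b)
\]
for some $\sigma\in\{1,-1\}$, some $b\in\cB_1$ with $b<x_i$, and some $z\in\cC\cup\{t_\ell:\ell\ne j\}$. Here $z\le t_j+x_i\le2m$, and the equation can be rewritten as
\[
y_j-\sigma b=m-x_j-z-\sigma x_i.
\]
Fix $i$ and $j$, which may be equal, and condition on all the chosen elements except $y_j$. There are at most $2(\cC(2m)+K)$ possibilities for $(\sigma,z)$. Each fixes the right-hand side, and so by \eqref{eq:injective} allows at most one value of $y_j$. Summing over $i$ and $j$, the probability that some $x_i$ is deleted is at most
\[
\frac{2K^2(\cC(2m)+K)}{|V_2|}\ll m^{1/4-\beta\theta_2}=o(1),
\]
by Lemma \ref{lem:random}(ii), \eqref{eq:V} and \eqref{eq:quarter}. With the roles of $\cB_1$ and $\cB_2$ exchanged, the same argument shows that some $y_i$ is deleted with probability $O(m^{1/4-\beta\theta_1})=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
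Almost every $\cC$ satisfies the conclusions of Lemmas \ref{lem:random} and \ref{lem:upper}. Fix such an outcome. Then $\cS$ is a Sidon set by Lemma \ref{lem:sidon}. If $R_m(\cC)$ were empty for infinitely many $m$, Lemmas \ref{lem:upper} and \ref{lem:lower} would give
\[
m^{\beta(\theta_1+\theta_2)K}\ll m^{(1-\gamma)K+2}
\]
for those $m$, contrary to \eqref{eq:parameters}. So every large $m$ has a representation \eqref{eq:rep} with $X=\cC$. In it $c\ge m/3\ge N$, so $x,y,c$ all belong to $\cS$, and $x\le m^{\theta_1}=m^{1-\eta}$. Hence $\cS$ is an asymptotic basis of order $3-\eta$, and in particular it is infinite. \qed

\section{Remarks and open problems}\label{sec:remarks}

S\'andor asked whether, for $0\le a\le b\le1$ with $a+b>1$, a Sidon set can represent every large $m$ as $s_1+s_2+s_3$ with $s_1\ll m^a$, $s_2\ll m^b$ and $s_3\asymp m$; see \cite[Section 6]{Ni26}. Our proof used nothing about $\theta_1$ and $\theta_2$ beyond \eqref{eq:theta}. Taking $(\theta_1,\theta_2)=(a,b)$, it gives a positive answer whenever
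\[
a+b>\tfrac34\big(1+\sqrt2\big)=1.8106\ldots.
\]

Likewise, the Sidon set $\cA$ entered only through its counting function. Any Sidon set with $\cA(x)\gg x^\beta$ and $\beta>3/8$ yields the conclusion of Theorem \ref{thm:main} for all $0<\eta<2-3/(4\beta)$. Erd\H{o}s's conjecture on dense infinite Sidon sets would therefore give every $\eta<1/2$.

One may also try to take $\gamma>1/4$. If $\cB$ is evenly spaced, one expects about $x^{2\beta+2\gamma-1}$ deletions up to $x$, which is negligible as long as $\gamma<(1-\beta)/2$. Infinitely many elements of $\cC$ would then have to be removed as well, and we have not carried this out. The heuristic suggests the following target.

\begin{problem}
Is there an asymptotic Sidon basis of order $3-\eta$ for every $0<\eta<1-1/\sqrt2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS81}
M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{A dense infinite Sidon sequence}, European J. Combin. \textbf{2} (1981), 1--11.

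\bibitem{Ci14}
J. Cilleruelo, \emph{Infinite Sidon sequences}, Adv. Math. \textbf{255} (2014), 474--486; arXiv:1209.0326.

\bibitem{Ci15}
J. Cilleruelo, \emph{On Sidon sets and asymptotic bases}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1206--1230; preprint version arXiv:1304.5351.

\bibitem{DP09}
J.-M. Deshouillers and A. Plagne, \emph{A Sidon basis}, Acta Math. Hungar. \textbf{123} (2009), 233--238.

\bibitem{Er54}
P. Erd\H{o}s, \emph{Some results on additive number theory}, Proc. Amer. Math. Soc. \textbf{5} (1954), 847--853.

\bibitem{ER60}
P. Erd\H{o}s and A. R\'enyi, \emph{Additive properties of random sequences of positive integers}, Acta Arith. \textbf{6} (1960), 83--110.

\bibitem{ESS94}
P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os, \emph{On additive properties of general sequences}, Discrete Math. \textbf{136} (1994), 75--99.

\bibitem{HR83}
H. Halberstam and K. F. Roth, \emph{Sequences}, 2nd ed., Springer, New York, 1983.

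\bibitem{Ki10}
S. Z. Kiss, \emph{On Sidon sets which are asymptotic bases}, Acta Math. Hungar. \textbf{128} (2010), 46--58.

\bibitem{KRS14}
S. Z. Kiss, E. Rozgonyi and C. S\'andor, \emph{On Sidon sets which are asymptotic bases of order $4$}, Funct. Approx. Comment. Math. \textbf{51} (2014), 393--413.

\bibitem{Ni26}
W. Niu, \emph{An asymptotic Sidon basis of order $3-\eta$}, preprint (2026), arXiv:2607.11351.

\bibitem{Pi24}
C. Pilatte, \emph{A solution to the Erd\H{o}s--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order $3$}, Compos. Math. \textbf{160} (2024), 1418--1432; arXiv:2303.09659.

\bibitem{Ru98}
I. Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory \textbf{68} (1998), 63--71.

\bibitem{Saw24}
W. Sawin, \emph{Square-root cancellation for sums of factorization functions over squarefree progressions in $\mathbb F_q[t]$}, Acta Math. \textbf{233} (2024), 285--418.

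\end{thebibliography}

\end{document}
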